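\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Free Resolutions]{Free resolutions of graded row contractions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Arveson's theorem that a finitely
generated graded $d$-contraction has a unique finite free resolution. Free
covers come from a norm inequality proved by induction on degree, and the
resolution is seen to terminate by setting the variables equal to zero one at
a time. No dilation theory is used, and no theorem of commutative algebra is
assumed.
\end{abstract}

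\maketitle

\section{Introduction}

Arveson \cite{Arv04} showed that a finitely generated graded commuting row
contraction has a finite resolution by free Hilbert modules, unique up to
unitary isomorphism. He builds free covers from a dilation on the full Fock
space, descends to the commutative case, and transfers the problem by a functor
to a category of algebraic modules. There he quotes Hilbert's basis theorem,
Hilbert's syzygy theorem, and the uniqueness of minimal resolutions.

The purpose of this note is to prove the theorem directly from the definitions.
Section \ref{S:results} states the results, corrects an indexing slip in the
original bound on the length, and identifies the ideas taken from earlier work.
The entire proof is in Sections \ref{S:gen}--\ref{S:res}. Section \ref{S:ex},
which the proof does not use, determines the modules whose resolutions have the
greatest possible length.

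\section{Statement of results}\label{S:results}

We use the terminology of \cite{Arv04}. Let $\mathcal P$ be either
$\mathbb C\langle z_1,\dots,z_d\rangle$ or $\mathbb C[z_1,\dots,z_d]$. A
\emph{Hilbert module} is a Hilbert space $H$ on which $\mathcal P$ acts, with
$z_i$ acting as an operator $T_i$, in such a way that
\begin{equation}\label{row}
\|z_1\xi_1+\cdots+z_d\xi_d\|^2\le\|\xi_1\|^2+\cdots+\|\xi_d\|^2,
\qquad \xi_i\in H.
\end{equation}
For a subspace $M\subseteq H$ let $Z\cdot M$ be the closure of
$z_1M+\cdots+z_dM$, and put
$$
D(H)=H\ominus(Z\cdot H)\cong H/(Z\cdot H).
$$
The \emph{defect} of $H$ is $\dim D(H)$. A subset \emph{generates} $H$ if it
lies in no proper closed submodule, and $H$ is \emph{properly generated} if
$D(H)$ generates it.

Give $\mathcal P$ the inner product in which distinct monomials are orthogonal,
with every word of norm $1$ in the noncommutative case and
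$\|z^\alpha\|^2=\alpha!/|\alpha|!$ in the commutative case. The completions are
denoted by $F^2$ and $H^2$. The \emph{free} Hilbert modules over $\mathcal P$
are respectively $F=F^2\otimes C$ and $F=H^2\otimes C$, where $C$ is a Hilbert
space, possibly zero, which we identify with the constants $1\otimes C$. If
$S_i$ is left multiplication by $z_i$ on $F$ and $E$ is the projection onto
$C$, then
\begin{equation}\label{shift}
S_1S_1^*+\cdots+S_dS_d^*=\mathbf 1-E.
\end{equation}
Indeed, $S_iS_i^*$ annihilates constants; on $F^2$ it projects onto the words
beginning with $z_i$, and on $H^2$ it multiplies $z^\alpha$ by
$\alpha_i/|\alpha|$ for $\alpha\ne0$. In particular $D(F)=C$.

\begin{defn}
Let $Q$ be the projection of $H$ onto $D(H)$. A \emph{cover} of $H$ is a
contractive homomorphism $A:F\to H$ with dense range such that $QA$ maps $D(F)$
unitarily onto $D(H)$. It is \emph{free} if $F$ is free. Covers $A$ and $B$ of
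$H$ are \emph{equivalent} if $B=AU$ for a unitary module isomorphism $U$. A
sequence of homomorphisms is \emph{weakly exact} if each map is a cover of the
kernel of the next.
\end{defn}

A \emph{grading} of $H$ is an orthogonal decomposition
$H=\bigoplus_{m\in\mathbb Z}H^{(m)}$ with $z_iH^{(m)}\subseteq H^{(m+1)}$; the
summands are the spectral subspaces of the gauge group of \cite{Arv04}. Graded
maps preserve degrees. A free module is graded by choosing an orthogonal
decomposition $C=\bigoplus_m C^{(m)}$ and giving each $z_i$ degree one. A graded
module is \emph{finitely generated} if finitely many homogeneous vectors
generate it.

The following are Theorems 2.4 and 2.6 of \cite{Arv04}. We include the
commutative and graded versions in the first statement, since one proof covers
them all.

\begin{thm}\label{thmA}
A Hilbert module $H$ over $\mathcal P$ admits a free cover exactly when it is
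properly generated, and any two free covers are equivalent. If $H$ is graded,
the cover can be chosen graded, and any two graded free covers are equivalent
by a graded unitary.
\end{thm}

\begin{thm}\label{thmB}
Let $H$ be a finitely generated graded Hilbert module over
$\mathbb C[z_1,\dots,z_d]$. There is a weakly exact sequence of graded maps
\begin{equation}\label{res}
0\longrightarrow F_n\longrightarrow\cdots\longrightarrow F_1
\longrightarrow H\longrightarrow0,\qquad n\le d+1,
\end{equation}
in which the $F_k=H^2\otimes C_k$ are graded free modules of finite defect. Any
two such sequences, extended by zeros, are isomorphic by graded unitaries that
reduce to the identity on $H$.
\end{thm}

\begin{rem}[The Length of the Resolution]
The bound printed in the arXiv version of \cite{Arv04} is $n\le d$. This is an
indexing slip: Hilbert's bound $d$ counts the arrows between free modules, and
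\eqref{res} has $n-1$ of them. For example, take $d=1$, $H=\mathbb C$ and
$T_1=0$. Then $n\le1$ would require a nonzero free module to inject into
$\mathbb C$. Proposition \ref{top} shows that $d+1$ is sharp for every $d$, and
that $n\le d$ holds precisely when $\ker T_1\cap\cdots\cap\ker T_d=\{0\}$.
\end{rem}

\begin{rem}[Relation to Earlier Proofs]
The closest later work is that of Eschmeier \cite{Esch}, who extends Theorem
\ref{thmB} to weighted gradings. He obtains covers from dilation results in
\cite{BEKS}, quotes the basis theorem, and passes to an algebraic minimal
resolution. Like him, we follow Arveson's plan of iterating free covers.
Proposition \ref{gen} is the graded Nakayama argument found in both papers. The
uniqueness argument in Section \ref{S:cov} is a condensed form of Arveson's, and
the passage from dense range to surjectivity in each degree is as in
\cite[Lemma 3.1]{Esch}.

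The proof differs from theirs in two ways. First, the inequality \eqref{key},
drawn from the familiar identity \eqref{shift} (see \cite{Arv98}), replaces the
dilation. Defect operators, completely positive maps and the descent from Fock
space all drop out. Second, termination is proved for the given sequence of
polynomial matrices itself. There is then no second resolution to compare it
with, and no need for the functor or for the uniqueness of algebraic minimal
resolutions.
\end{rem}

\begin{rem}[Sources of the Algebra]
Theorem \ref{thmB} contains Hilbert's two theorems for homogeneous ideals, so
some algebra is unavoidable. We prove what is needed in two short lemmas, whose
ideas are classical. Lemma \ref{finite} uses Gordan's leading monomials
\cite{Gor} and the subsequence proof of Dickson's lemma \cite{Dic}. Lemma
\ref{stop} is a form of the induction on the variables in Gr\"obner's proof of
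the syzygy theorem \cite{Gro}; see also \cite[Chapter VII, \S13]{ZS}.
\end{rem}

\section{Generators}\label{S:gen}

For graded modules, finite generation can be tested degree by degree.

\begin{prop}\label{gen}
A graded Hilbert module $H$ is finitely generated if and only if
\begin{enumerate}
\item[(a)] each $H^{(m)}$ is finite-dimensional, and $H^{(m)}=\{0\}$ for all
sufficiently negative $m$;
\item[(b)] $H^{(m)}=Z\cdot H^{(m-1)}$ for all sufficiently large $m$.
\end{enumerate}
In that case $H$ is properly generated and has finite defect.
\end{prop}

\begin{proof}
If homogeneous vectors $\zeta_1,\dots,\zeta_s$ generate $H$, then $H^{(m)}$ is
spanned by their finitely many monomial multiples of degree $m$. This gives
(a), and gives (b) once $m$ exceeds the degree of every $\zeta_j$.

For the converse, note that in any graded module
\begin{equation}\label{D}
D(H)=\bigoplus_m\bigl(H^{(m)}\ominus Z\cdot H^{(m-1)}\bigr).
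\end{equation}
Under (a) and (b) this space is spanned by finitely many homogeneous vectors.
Moreover $H^{(m)}\subseteq D(H)+Z\cdot H^{(m-1)}$, so induction on $m$, starting
where the $H^{(m)}$ vanish, shows that $D(H)$ generates $H$.
\end{proof}

\section{Existence of Free Covers}\label{S:cov}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $F$ be the free module with coefficient space $C=D(H)$, and define $A$ on
$\mathcal P\otimes C$ by $A(f\otimes\zeta)=f\cdot\zeta$. We prove
$\|Ap\|\le\|p\|$ by induction on the degree of the polynomial $p$. For constants
this is clear. Otherwise the polynomials $p_i=S_i^*p$ have smaller degree, and
\eqref{shift} gives
$$
p=Ep+\sum_i z_ip_i,\qquad \|p\|^2=\|Ep\|^2+\sum_i\|p_i\|^2.
$$
The vector $AEp=Ep\in D(H)$ is orthogonal to $Z\cdot H$. Hence, by \eqref{row}
and the induction hypothesis,
\begin{equation}\label{key}
\|Ap\|^2=\|Ep\|^2+\Bigl\|\sum_i z_iAp_i\Bigr\|^2
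\le\|Ep\|^2+\sum_i\|Ap_i\|^2\le\|p\|^2.
\end{equation}
So $A$ extends to a contractive homomorphism $F\to H$ that is the identity on
$C$. Its range is dense, and $A$ is therefore a cover, exactly when $H$ is
properly generated.

Now let $B:F'\to H$ be any free cover, with coefficient space $C'$. For
$\zeta\in C'$ we have $\|B\zeta\|\le\|\zeta\|=\|QB\zeta\|$, which forces
$B\zeta=QB\zeta$. Thus $B$ restricts to a unitary $V:C'\to C$. The homomorphisms
$B$ and $A(\mathbf 1\otimes V)$ agree on $C'$, hence everywhere. It follows that
$A$ has dense range, so $H$ is properly generated, and that $B$ is equivalent
to $A$.

If $H$ is graded, then \eqref{D} grades $C$ and makes $A$ a graded map. If $B$
is also graded, then so are $V$ and $\mathbf 1\otimes V$.
\end{proof}

A free cover $A:F\to H$ carries $Z\cdot F$ into $Z\cdot H$, so
$\|QA\xi\|=\|QAE\xi\|=\|E\xi\|$. Consequently the elements of its kernel have no
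constant term:
\begin{equation}\label{const}
A\xi=0\ \Longrightarrow\ E\xi=0.
\end{equation}

\section{Existence of Free Resolutions}\label{S:res}

From now on the variables commute. The first lemma allows Theorem \ref{thmA} to
be iterated, and the second shows that the iteration stops.

\begin{lem}\label{finite}
Let $F=H^2\otimes C$ be a graded free module of finite defect. Every closed
graded submodule $K\subseteq F$ is finitely generated.
\end{lem}

\begin{proof}
Condition (a) of Proposition \ref{gen} passes from $F$ to $K$. Suppose that (b)
fails along an infinite increasing sequence of degrees $m$. Fix a homogeneous
basis $e_1,\dots,e_r$ of $C$, and order the monomials $z^\alpha\otimes e_j$
lexicographically by $(j,\alpha_1,\dots,\alpha_d)$. Multiplication by each $z_i$
preserves this order. For each $m$ in the sequence choose
$$
p_m\in K^{(m)}\setminus Z\cdot K^{(m-1)}
$$
whose largest monomial $u_m$ is as small as possible, and scale $p_m$ so that
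$u_m$ has coefficient $1$.

Every sequence of nonnegative integers has a nondecreasing subsequence. We may
therefore pass to a subsequence along which the index $j$ of $u_m$ is constant
and each of its $d$ exponents is nondecreasing. For two of its terms $\ell<m$ we
have $u_m=z^\gamma u_\ell$ with $|\gamma|=m-\ell>0$. Since
$z^\gamma p_\ell\in Z\cdot K^{(m-1)}$, the difference $p_m-z^\gamma p_\ell$ lies
in $K^{(m)}\setminus Z\cdot K^{(m-1)}$. All its monomials are smaller than
$u_m$, contrary to the choice of $p_m$.
\end{proof}

\begin{lem}\label{stop}
Let $d\ge0$ and $P_k=\mathbb C[z_1,\dots,z_d]\otimes C_k$, where $C_1,C_2,\dots$
are finite-dimensional vector spaces. Suppose that a sequence of polynomial
matrices
$$
\cdots\longrightarrow P_3\xrightarrow{\ A_3\ }P_2\xrightarrow{\ A_2\ }P_1
$$
is exact at $P_k$ and satisfies $A_k(0)=0$ for every $k\ge2$. Then
$C_{d+2}=\{0\}$.
\end{lem}

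\begin{proof}
If $d=0$ all the maps vanish, and exactness at $P_2=C_2$ gives $C_2=\{0\}$. For
$d\ge1$ let a bar denote the substitution $z_d=0$. By induction it suffices to
show that the complex
\begin{equation}\label{bar}
\cdots\longrightarrow\bar P_4\xrightarrow{\ \bar A_4\ }\bar P_3
\xrightarrow{\ \bar A_3\ }\bar P_2,
\end{equation}
which has one variable fewer and begins one place later, is exact at $\bar P_k$
for $k\ge3$.

Let $x\in P_k$ satisfy $\bar A_k\bar x=0$, so that $A_kx=z_dy$ for some
$y\in P_{k-1}$. Then $z_dA_{k-1}y=0$ in $P_{k-2}$. Hence $A_{k-1}y=0$, and
$y=A_ku$ for some $u\in P_k$. Now $A_k(x-z_du)=0$, so $x-z_du=A_{k+1}v$ for some
$v\in P_{k+1}$. Setting $z_d=0$ gives $\bar x=\bar A_{k+1}\bar v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Put $K_0=F_0=H$. Given the finitely generated graded module $K_{k-1}$,
Proposition \ref{gen} and Theorem \ref{thmA} supply a graded free cover
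$$
A_k:F_k=H^2\otimes C_k\longrightarrow K_{k-1}\subseteq F_{k-1},
\qquad \dim C_k<\infty.
$$
Its kernel $K_k$ is finitely generated by Lemma \ref{finite}. Repeating this
step yields a weakly exact sequence $\cdots\to F_2\to F_1\to H\to0$.

To see that it terminates, let $P_k=\mathbb C[z_1,\dots,z_d]\otimes C_k$, the
linear span of the homogeneous vectors of $F_k$. The graded map $A_{k+1}$ sends
$F_{k+1}^{(m)}$ onto a dense subspace of the finite-dimensional space
$K_k^{(m)}$, hence onto all of it. Therefore
$$
A_{k+1}P_{k+1}=K_k\cap P_k,\qquad k\ge1.
$$
So the sequence of the $P_k$ is exact, and $A_{k+1}(0)=0$ by \eqref{const}.
Lemma \ref{stop} gives $F_{d+2}=\{0\}$.

For uniqueness, let $B_k:F_k'\to F_{k-1}'$ be a second resolution, with $F_0'=H$.
Put $K_0'=H$, $K_k'=\ker B_k$ and $U_0=\mathbf 1_H$. Suppose that
$U_{k-1}:F_{k-1}'\to F_{k-1}$ is a graded unitary isomorphism carrying
$K_{k-1}'$ onto $K_{k-1}$. Then $U_{k-1}B_k$ and $A_k$ are graded free covers of
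$K_{k-1}$, so Theorem \ref{thmA} gives a graded unitary isomorphism
$U_k:F_k'\to F_k$ with $A_kU_k=U_{k-1}B_k$. This identity shows that $U_k$
carries $K_k'$ onto $K_k$, and the induction continues.
\end{proof}

\section{Examples of Free Resolutions}\label{S:ex}

Let $H=\mathbb C$, in degree zero, with $T_1=\cdots=T_d=0$. For $d=1$ its
resolution is
$$
0\longrightarrow H^2\xrightarrow{\ f\mapsto zf\ }H^2
\xrightarrow{\ f\mapsto f(0)\ }\mathbb C\longrightarrow0,
$$
where the constants of the left-hand copy of $H^2$ have degree one. For general
$d$ this module needs all $d+1$ free modules, as the following formula shows.
Its algebraic counterpart is well known, and we obtain it from the induction
already used.

\begin{prop}\label{top}
In the resolution \eqref{res}, extended by zeros,
$$
\dim C_{d+1}=\dim(\ker T_1\cap\cdots\cap\ker T_d).
$$
Thus one can take $n\le d$ if and only if the $T_i$ have trivial joint kernel.
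\end{prop}

\begin{proof}
For a module $M$ let $N(M)$ be the space of vectors annihilated by all the
variables. In the setting of Lemma \ref{stop} put $L=A_2P_2$. We claim that
$N(P_1/L)\cong C_{d+1}$. For $d=0$ both sides are $C_1$.

Let $d\ge1$. The cokernel of the last map in \eqref{bar} is
$P_2/(A_3P_3+z_dP_2)$, which $A_2$ identifies with $L/z_dL$. By induction,
$N(L/z_dL)\cong C_{d+1}$. Multiplication by $z_d$ induces an injection
$$
N(P_1/L)\longrightarrow N(L/z_dL),
$$
and we check that it is onto. Let $q\in L$ satisfy $z_iq\in z_dL$ for all $i$.
Then $q=z_dp$ for some $p\in P_1$: if $d\ge2$ because $z_d$ divides $z_1q$, and
if $d=1$ because $q(0)=0$. Cancelling $z_d$ gives $z_ip\in L$ for all $i$, which
proves the claim.

For the resolution of $H$, the map $A_1$ identifies $P_1/L$ with the linear span
of the $H^{(m)}$. Since $N(H)$ is a closed graded subspace, $N(P_1/L)$ is
identified with a dense subspace of $N(H)$. That subspace is finite-dimensional
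by the claim, so it is all of $N(H)$.
\end{proof}

\begin{thebibliography}{BEKS}

\bibitem[Arv98]{Arv98}
W.~Arveson, \emph{Subalgebras of $C^*$-algebras III: Multivariable operator
theory}, Acta Math. \textbf{181} (1998), 159--228.

\bibitem[Arv04]{Arv04}
W.~Arveson, \emph{The free cover of a row contraction}, Doc. Math. \textbf{9}
(2004), 137--161. References are to arXiv:math/0403231.

\bibitem[BEKS]{BEKS}
M.~Bhattacharjee, J.~Eschmeier, D.~K.~Keshari and J.~Sarkar, \emph{Dilations,
wandering subspaces, and inner functions}, arXiv:1509.07084.

\bibitem[Dic13]{Dic}
L.~E.~Dickson, \emph{Finiteness of the odd perfect and primitive abundant
numbers with $n$ distinct prime factors}, Amer. J. Math. \textbf{35} (1913),
413--422.

\bibitem[Esc19]{Esch}
J.~Eschmeier, \emph{Wandering subspace property for homogeneous invariant
subspaces}, Banach J. Math. Anal. \textbf{13} (2019), 486--505. References are
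to arXiv:1807.00475.

\bibitem[Gor99]{Gor}
P.~Gordan, \emph{Neuer Beweis des Hilbertschen Satzes \"uber homogene
Funktionen}, Nachr. Ges. Wiss. G\"ottingen (1899), 240--242.

\bibitem[Gr\"o49]{Gro}
W.~Gr\"obner, \emph{\"Uber die Syzygien-Theorie der Polynomideale}, Monatsh.
Math. \textbf{53} (1949), 1--16.

\bibitem[ZS60]{ZS}
O.~Zariski and P.~Samuel, \emph{Commutative Algebra}, Vol.~II, Van Nostrand,
Princeton, 1960.

\end{thebibliography}
\end{document}
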